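# Which Interactions Make Mean-Field Reinforcement Learning Tractable and Relevant?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mean-field game (MFG) is useful for multi-agent reinforcement learning if it approximates games with realistically many agents and can be solved efficiently. For both properties, the literature offers sufficient conditions and isolated counterexamples. We give exact conditions. We fix an arbitrary Lipschitz rule by which agents interact, and let the environment around it vary. Polynomially many agents suffice in all environments exactly when the rule is non-expansive in total variation or in Hellinger distance. Every other rule requires exponentially many. Finite-horizon equilibria have a fully polynomial approximation scheme if the rule is monotone or potential, and are PPAD-hard for every other rule. Among smooth rules, only the monotone ones allow high accuracy in polynomial time, unless CLS has polynomial-time algorithms. Discounted stationary equilibria are PPAD-hard for every non-constant rule, including plain congestion.

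## 1 Introduction

Multi-agent reinforcement learning becomes difficult as the number of agents grows. Mean-field games [16, 18] address this for symmetric populations by replacing the $N$ agents with a distribution over states, against which one representative agent optimizes.

Yardim, Goldman and He [28] identified two requirements for this replacement. It should be *relevant*, so that its solutions are near-equilibria of the $N$-player game, and it should be *tractable*. They built Lipschitz games that need exponentially many agents, and others that are PPAD-hard. Positive results, on the other hand, assume non-expansiveness, contraction, monotonicity or a potential. Most models satisfy none of these assumptions and do not resemble the counterexamples.

In applications, the modeler usually commits to a mechanism by which agents affect each other, such as a congestion cost or a matching process. The network, the individual dynamics and the individual rewards then change between instances. This leads to two questions.

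- *For which mechanisms do polynomially many agents suffice in every environment?*
- *For which mechanisms can equilibria be computed efficiently in every environment?* In particular, is monotonicity necessary, as suggested in [28]?

We answer both for every Lipschitz mechanism.

### 1.1 Related Work

We study the two formulations of [28]: finite-horizon games (FH-MFG) and discounted stationary games (Stat-MFG). Recent accounts of the model classes and algorithms in use are [12, 19].

**Prior work on approximation.** Saldi, Başar and Raginsky [25] proved asymptotic guarantees. The rates of [28] are polynomial when the population operator is non-expansive in $\ell_1$, and exponential in the horizon otherwise. A six-state example there shows that exponential dependence can occur. Later work treats heterogeneous players [6] and ergodic particle systems [5]. We know of no earlier necessary and sufficient condition.

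**Prior work on computation.** Algorithms for Stat-MFG typically rely on contraction or strong regularization [1, 8, 11]. For FH-MFG with population-independent transitions, there are algorithms for monotone rewards [15, 22, 23] and for potential games [4, 10]. The hardness proofs of [28] tailor the interaction to the problem being encoded. The closest precedent for our finite-horizon classification is due to Cai and Daskalakis [3]. They showed that polymatrix games with zero-sum edges are easy, that those with coordination edges are potential games, and that mixing the two is PPAD-complete. Our reduction uses the same split into skew and symmetric parts. The format of fixing a local rule and varying the instance comes from Schaefer's dichotomy theorem [26].

### 1.2 Our Contribution

First, we classify relevance (Table 1). Exactly two conditions give polynomial bounds: non-expansiveness in total variation (TV), and non-expansiveness in Hellinger distance. The main step is to build an exponential amplifier from any rule that fails both.

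Second, we classify tractability (Table 2). In finite horizon, the tractable rules are the monotone ones and the potential ones. The correct notion of potential includes some population-dependent transitions. Both classes are TV non-expansive, so every tractable rule is also relevant. In the stationary setting, no non-constant rule is tractable.

The TV upper bound and the algorithms for population-independent transitions are essentially known. The contribution is the Hellinger case, the potential case with coupled transitions, and the lower bounds for all remaining rules.

| Work | Assumption | $N$-player exploitability |
|---|---|---|
| [25] | Continuity | $o(1)$ |
| [28] | $\ell_1$ non-expansive | $\mathrm{poly}/\sqrt N$ |
| [28] | One specific FH-MFG | Large unless $N$ is exponential |
| **Theorems 3.2, 3.4** | TV or Hellinger non-expansive | $\mathrm{poly}/\sqrt N$ |
| **Theorems 3.3, 3.4** | **Every other rule** | $\Omega(1)$ unless $N$ is exponential |

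*Table 1: Approximation results.*

| Work | Type | Assumption | Complexity |
|---|---|---|---|
| [28] | Both | Interaction is part of the input | PPAD-complete |
| **Theorem 4.2** | Stat | **Every non-constant rule** | PPAD-hard |
| **Theorem 4.3** | FH | Monotone | Polynomial in $\log(1/\varepsilon)$ |
| **Theorem 4.3** | FH | Potential | Polynomial in $1/\varepsilon$ |
| **Theorem 4.4** | FH | **Every other rule** | PPAD-hard |
| **Theorem 4.5** | FH | **Every smooth non-monotone rule** | CLS-hard, $\varepsilon$ in binary |

*Table 2: Computational results.*

## 2 Mean-Field Games: Interaction Rules, Solution Concepts

*Notation.* $\Delta_X$ is the set of distributions on a finite set $X$, $e_i$ is a unit vector, and $D$ denotes a Jacobian. The Hellinger distance between non-negative vectors is $d_H(y,y')=\|\sqrt y-\sqrt{y'}\|_2$. Constants, including those in $O(\cdot)$, may depend on the rule.

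**Definition 2.1 (Interaction rule).** A rule $\mathcal I=(q,g,B)$ with $k$ labels and $l$ outcomes consists of:

- a Lipschitz map $q$ from $\mathbb R_+^k$ to column-stochastic $l\times k$ matrices;
- a bounded Lipschitz map $g:\mathbb R_+^k\to\mathbb R^k$;
- an *operating range* $B\subseteq\mathbb R_+^k$, a product of closed intervals of positive, possibly infinite, length.

Its *flow map* is $\Phi(y)=q(y)y$.

When the labels are present with densities $y$, an agent with label $i$ earns $g_i(y)$ and draws outcome $o$ with probability $q_{oi}(y)$. The range lists the densities at which the rule will be used. The choice $B=\mathbb R^k_+$ imposes no restriction.

**Definition 2.2 ($\mathcal I$-game).** An $\mathcal I$-game has finite sets $\mathcal S,\mathcal A$ of states and actions, and a collection of disjoint *sites*. A site $\sigma$ consists of states $s_{\sigma,1},\dots,s_{\sigma,k}$, a capacity $c_\sigma>0$ and exit distributions $\nu_{\sigma,1},\dots,\nu_{\sigma,l}\in\Delta_{\mathcal S}$. Its density under $\mu\in\Delta_{\mathcal S}$ is $y_\sigma=(\mu(s_{\sigma,i})/c_\sigma)_i$, and
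$$P(\cdot\mid s_{\sigma,i},a,\mu)=\sum_o q_{oi}(y_\sigma)\,\nu_{\sigma,o},\qquad R(s_{\sigma,i},a,\mu)=r(s_{\sigma,i})+g_i(y_\sigma).$$
All other states are *free*. They have arbitrary transitions $P(\cdot\mid s,a)$ and rewards $r(s,a)$ that do not depend on $\mu$.

Every Lipschitz FH-MFG has this form for some rule, after each step is split into a decision and an interaction. The labels are then state-action pairs and the outcomes are next states.

*Operators.* A policy is a map $\pi:\mathcal S\to\Delta_{\mathcal A}$. The population operator is $\Gamma(\mu,\pi)=\sum_{s,a}\mu(s)\pi(a|s)P(\cdot\mid s,a,\mu)$.

**Definition 2.3 (Stat-MFG).** Fix $\gamma\in(0,1)$. Let $V(\mu,\pi)$ be the discounted return of $\pi$ from $s_0\sim\mu$ when the population is frozen at $\mu$. The exploitability is $\mathcal E(\mu,\pi)=\max_{\pi'}V(\mu,\pi')-V(\mu,\pi)$. We call $\mu$ *stable* for $\pi$ if $\Gamma(\mu,\pi)=\mu$. An $\varepsilon$-equilibrium is a pair with $\|\Gamma(\mu,\pi)-\mu\|_1\le\varepsilon$ and $\mathcal E(\mu,\pi)\le\varepsilon$.

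**Definition 2.4 (FH-MFG).** Time is part of the state: $\mathcal S$ is divided into layers $0,\dots,H-1$, transitions lead to the next layer, and each site lies in one layer. Given $\mu_0$ on layer $0$, a policy induces the flow $\mu_{h+1}=\Gamma(\mu_h,\pi)$. Let $V(\boldsymbol\mu,\pi')$ be the total reward of $\pi'$ against this flow, and let $\mathcal E(\pi)=\max_{\pi'}V(\boldsymbol\mu,\pi')-V(\boldsymbol\mu,\pi)$. An $\varepsilon$-equilibrium is a policy with $\mathcal E(\pi)\le\varepsilon$.

**Definition 2.5 (Size).** An $\mathcal I$-game has *size* $n$ if the following hold.

1. The numbers $|\mathcal S|$, $|\mathcal A|$, $1/c_\sigma$, $|r|$, and $H$ or $(1-\gamma)^{-1}$, are at most $n$.
2. Under every policy, all points of $\mathbb R^k_+$ within $\ell_1$-distance $1/n$ of a site's density lie in $B$. The density is taken at the time of the site's layer in an FH-MFG, and under any stable distribution in a Stat-MFG.

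We only consider games of finite size. The classification uses four properties.

**Definition 2.6.** With $y,y'$ ranging over $B$, a rule is:

- *TV non-expansive* if $\|\Phi(y)-\Phi(y')\|_1\le\|y-y'\|_1$;
- *Hellinger non-expansive* if $d_H(\Phi(y),\Phi(y'))\le d_H(y,y')$;
- *monotone* if $q$ is constant on $B$ and $\langle g(y)-g(y'),y-y'\rangle\le0$;
- *potential* if, in the interior of $B$, $q=D\Phi$ and $g=\nabla U$ for some function $U$.

The identity $q=D\Phi$ says that an agent's chance of an outcome equals its marginal contribution to the flow of that outcome. It resembles the Hosios condition in matching models [13], and it holds whenever $q$ is constant.

**Examples.** Take two labels, two outcomes and $B=[1,\beta]^2$. Extend $q$ outside $B$ by projecting onto $B$.

1. An agent meets a random partner, and the outcome records whether their labels agree: $q_{1i}=y_i/(y_1+y_2)$. This rule is TV non-expansive iff $\beta\le1+\sqrt2$, and Hellinger non-expansive iff $\beta\le2+\sqrt3$.
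2. An agent succeeds if two random partners both have the other label: $q_{1i}=(y_{3-i}/(y_1+y_2))^2$. Then $\Phi_1=y_1y_2/(y_1+y_2)$ and $q=D\Phi$.

Such examples need a restricted range. The next proposition and the thresholds in Example 1 are proved in Appendix A.1.

**Proposition 2.7.** If $B=\mathbb R_+^k$, then every Hellinger non-expansive rule is TV non-expansive, and every potential rule has constant $q$.

## 3 Approximation Properties of Interaction Rules

For each solution concept we give an upper bound and a lower bound. Together they cover all rules. Full proofs are in Appendix A.

### 3.1 Approximation Dichotomy for FH-MFG

**Definition 3.1 ($N$-player game).** The $N$ players start independently from $\mu_0$. They move and earn according to $P$ and $R$, evaluated at their empirical distribution $\widehat\mu_h$, with independent randomness. We write $\mathcal E_N(\pi)$ for the largest expected gain of one player from changing policy when all players use $\pi$.

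**Theorem 3.2 (Upper bound).** Suppose $\mathcal I$ is TV non-expansive or Hellinger non-expansive. In every finite-horizon $\mathcal I$-game of size $n$, every policy satisfies
$$|\mathcal E_N(\pi)-\mathcal E(\pi)|=O(n^8/\sqrt N).$$

*Proof (sketch).* Neither distance is increased by a Markov kernel or by running sites in parallel. Sampling errors therefore only add up over time. ∎

**Theorem 3.3 (Lower bound).** Suppose $\mathcal I$ is neither TV non-expansive nor Hellinger non-expansive. There is $c>0$ such that, for every $N\ge2$, some finite-horizon $\mathcal I$-game of size $O(\log N)$ has a unique equilibrium $\pi^*$, and $\mathcal E_N(\pi^*)\ge c$.

Uniqueness ignores states in which all actions have the same effect.

*Proof (sketch).* We view a relative perturbation of the population as a random variable. Routing agents between sites can turn it into any variable that is smaller in the convex order. If both conditions fail, finitely many sites in parallel increase some perturbation strictly in that order. Routing their output back to their input then reproduces the perturbation with a gain $\lambda>1$. After $O(\log N)$ rounds, the mean-field model separates two initial distributions that $N$ samples cannot distinguish. For one of the two, it recommends the wrong action. ∎

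In Example 1, the required number of agents thus jumps from polynomial to exponential at $\beta=2+\sqrt3$, strictly beyond the point where $\ell_1$ non-expansiveness fails.

### 3.2 Approximation Dichotomy for Stat-MFG

Here the $N$ players start independently from a stable distribution $\mu$ and collect discounted rewards. This defines $\mathcal E_N(\mu,\pi)$.

**Theorem 3.4.** Theorem 3.2 holds for stationary $\mathcal I$-games and all pairs $(\mu,\pi)$ with $\mu$ stable for $\pi$. Theorem 3.3 also holds for stationary $\mathcal I$-games.

## 4 Computational Tractability of Interaction Rules

The rule is fixed, and we assume that $q$ and $g$ can be evaluated to $t$ bits in time polynomial in $t$ and the length of the argument. The input is an $\mathcal I$-game with rational data. Running times are measured in its size plus its bit length. Full proofs are in Appendix B.

### 4.1 The Classes PPAD and CLS

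PPAD captures the computation of Brouwer fixed points. Its subclass CLS captures the computation of stationary points by gradient descent. Neither is believed to have polynomial-time algorithms. We use one hard problem from each.

Let $M\in[-1,1]^{m\times m}$, $b\in[-1,1]^m$ and $F(x)=Mx+b$. For $x\in[-1,1]^m$, define
$$\operatorname{gap}_i(x)=\max_{a\in[-1,1]}(a-x_i)F_i(x).$$

**Theorem 4.1.**

1. [24] For some constant $\varepsilon_0>0$, it is PPAD-hard to find $x$ with $\operatorname{gap}_i(x)\le\varepsilon_0$ for all $i$. This holds when $M$ has zero diagonal and is supported on the edges of a graph of maximum degree three.
2. [9] For symmetric $M$, with $\varepsilon_0$ given in binary, the same problem is CLS-hard.

Part 1 restates approximate Nash equilibrium in two-action polymatrix games. Part 2 restates the search for approximate KKT points of quadratic programs on a box.

The PCP-for-PPAD conjecture [2], in its polymatrix form, says that part 1 stays hard when a small constant fraction of the indices may fail. A proof of the conjecture has been announced [21]. We use it only where stated.

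### 4.2 Classification for Stat-MFG

**Theorem 4.2.** Fix a rule and a rational $\gamma\in(0,1)$.

1. If $q$ and $g$ are constant on $B$, a stationary $\varepsilon$-equilibrium can be found in time polynomial in the input and $\log(1/\varepsilon)$.
2. Otherwise, for some $\varepsilon>0$, finding a stationary $\varepsilon/|\mathcal S|$-equilibrium is PPAD-hard, even with two actions. Under PCP-for-PPAD, so is finding an $\varepsilon$-equilibrium.

*Proof (sketch).* Delaying an agent's visit to a site discounts its reward there, but does not change its contribution to the stationary density. By mixing delayed and immediate visits, we let one group of agents influence another without being influenced in return. ∎

The theorem applies to $q\equiv1$ and $g(y)=-\min\{y,1\}$. These games have population-independent transitions, and rewards that are both monotone and potential.

### 4.3 Classification for FH-MFG

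**Theorem 4.3 (Algorithms).** An $\varepsilon$-equilibrium of a finite-horizon $\mathcal I$-game can be found:

1. in time polynomial in the input and $\log(1/\varepsilon)$, if $\mathcal I$ is monotone;
2. in time polynomial in the input and $1/\varepsilon$, if $\mathcal I$ is potential.

**Theorem 4.4 (PPAD-hardness).** Suppose $\mathcal I$ is neither monotone nor potential. For some $\varepsilon>0$, finding an $\varepsilon/|\mathcal S|$-equilibrium is PPAD-hard, even for $H=4$. Under PCP-for-PPAD, so is finding an $\varepsilon$-equilibrium.

*Proof (sketch).* From the rule we extract one gadget with positive feedback and one with asymmetric feedback. Copies of them realize any matrix $M$ up to a non-negative diagonal. Quadratic action costs cancel that diagonal. ∎

**Theorem 4.5 (CLS-hardness).** Suppose $\mathcal I$ is not monotone and $q,g$ are $C^2$ in the interior of $B$. Then finding an $\varepsilon$-equilibrium, with $\varepsilon$ given in binary, is CLS-hard.

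For monotone and for potential rules, $D\Phi=q$ is a stochastic matrix. These rules are therefore TV non-expansive, and the two classifications combine as follows.

**Corollary 4.6.** Assume PPAD has no polynomial-time algorithm. Finite-horizon $\mathcal I$-games have a fully polynomial approximation scheme iff $\mathcal I$ is monotone or potential. In that case the scheme also yields an $\varepsilon$-equilibrium of the $N$-player game for all $N\ge\mathrm{poly}(n)/\varepsilon^2$.

## 5 Discussion and Conclusion

For rules with unrestricted range, the familiar assumptions turn out to be exact. Relevance is equivalent to $\ell_1$ non-expansiveness. Finite-horizon tractability is equivalent to population-independent transitions together with monotone or gradient rewards. Restricting the range adds two classes: Hellinger non-expansive rules for relevance, and non-constant $q=D\Phi$ for tractability.

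Our lower bounds concern the worst environment for a given rule, so a particular game may behave better than its rule. The hard instances use many small sites, and their Lipschitz constants in $\mu$ grow with $|\mathcal S|$, as in the circuit reductions of [28]. Positive results beyond the classes above must use some property of the environment, such as few sites, fast mixing or regularization.

## A Proofs of the Approximation Results

### A.1 Preliminaries

Let $\mathcal D$ be the set of interior points of $B$ at which $q$ and $g$ are differentiable. It has full measure by Rademacher's theorem.

We use standard facts about a locally Lipschitz map on an open convex set, all obtained by mollification. Suppose that almost everywhere its Jacobian has operator norm at most one, or is symmetric, or has a non-positive quadratic form, or agrees with a continuous function. Then the map is, respectively, non-expansive, a gradient, monotone decreasing, or $C^1$.

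We also use the classical description of the convex order.

**Lemma A.1 [27].** Let $X,Y$ be finitely supported real random variables with equal means, such that $\mathbb E|X-t|\le\mathbb E|Y-t|$ for all $t$. Then they can be coupled so that $\mathbb E[Y\mid X]=X$.

Fix $y\in\mathcal D$. If $\Phi_o(y)=0$, then $y$ minimizes $\Phi_o$ and $D\Phi_o(y)=0$. We omit such outcomes when working at $y$. The rule acts on relative perturbations $f\in\mathbb R^k$ by
$$(T_yf)_o=\frac1{\Phi_o(y)}\sum_i\partial_i\Phi_o(y)\,y_if_i .$$
Conservation of mass gives
$$\sum_o\Phi_o(y)=\sum_iy_i,\qquad\sum_o\Phi_o(y)(T_yf)_o=\sum_iy_if_i.\tag{1}$$

**Lemma A.2.** The rule is TV non-expansive iff $D\Phi(y)$ has no negative entry for any $y\in\mathcal D$. It is Hellinger non-expansive iff
$$\sum_o\Phi_o(y)(T_yf)_o^2\le\sum_iy_if_i^2\qquad\text{for all }y\in\mathcal D,\ f\in\mathbb R^k.\tag{2}$$

*Proof.* The columns of $D\Phi$ sum to one. Hence its $\ell_1$ operator norm is at most one iff its entries are non-negative, as in [7]. Differentiating the Hellinger inequality gives (2). Conversely, for $\eta>0$, inequality (2) bounds by one the Euclidean operator norm of the Jacobian of the locally Lipschitz map $z\mapsto\sqrt{\Phi(z^2)+\eta}$, almost everywhere. Its domain is a box, so it is non-expansive. Now let $\eta\to0$. ∎

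*Proof of Proposition 2.7.* With $f=\mathbf 1$, relations (1) and (2) force $T_y\mathbf 1=\mathbf 1$, that is, $D\Phi(y)y=\Phi(y)$. The same identity holds if $q=D\Phi$. In either case $\Phi(ty)/t$ is constant in $t$ for almost every $y$, and by continuity for all $y$. Letting $t\to0$ gives $\Phi(y)=q(0)y$, which proves both claims. ∎

*Thresholds in Example 1.* Put $p=y_1/(y_1+y_2)$. The partial derivatives of $\Phi_2$ are $2(1-p)^2$ and $2p^2$. So $D\Phi\ge0$ iff $\max\{p,1-p\}\le1/\sqrt2$.

Since $\Phi$ is homogeneous, $T_y\mathbf 1=\mathbf 1$, and it suffices to check (2) when $\sum_iy_if_i=0$. With $\varphi=2p(1-p)$, it reads
$$\frac{\varphi'(p)^2}{\varphi(1-\varphi)}\le\frac1{p(1-p)},$$
which is equivalent to $(1-2p)^2\le1/3$. On $B$, the largest value of $p$ and of $1-p$ is $\beta/(1+\beta)$. This gives both thresholds.

### A.2 Upper Bound: Full Proof of Theorem 3.2

Let $d$ be the $\ell_1$ distance in the TV case and $2d_H$ in the Hellinger case. In both cases $\|\mu-\mu'\|_1\le d(\mu,\mu')\le2d_H(\mu,\mu')$ for distributions. Let player 1 use $\pi'$ and all other players use $\pi$.

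**Step 1: Local non-expansiveness.** The operator $\Gamma(\cdot,\pi)$ first applies $c_\sigma\Phi(\cdot/c_\sigma)$ at each site and the identity at free states. It then applies a fixed stochastic matrix. Both $\ell_1$ and $d_H^2$ are sums over coordinates, are homogeneous of degree one, and do not increase under stochastic matrices. If $\|\widehat\mu_t-\mu_t\|_1\le n^{-2}$, the relevant densities lie in $B$, and so
$$d(\Gamma(\widehat\mu_t,\pi),\mu_{t+1})\le d(\widehat\mu_t,\mu_t).$$

**Step 2: Empirical distribution.** Let $\epsilon_0=d(\widehat\mu_0,\mu_0)$ and $\epsilon_t=d(\widehat\mu_t,\Gamma(\widehat\mu_{t-1},\pi))$. An average $\widehat p$ of $N$ independent indicators, with $\mathbb E\widehat p=p>0$, satisfies
$$\mathbb E(\sqrt{\widehat p}-\sqrt p)^2\le\operatorname{Var}(\widehat p)/p\le1/N.$$
Redrawing the last move of player 1 according to $\pi$ changes $\widehat\mu_t$ by at most $\sqrt{2/N}$ in $d_H$. It also makes the conditional mean equal to $\Gamma(\widehat\mu_{t-1},\pi)$. Hence $\mathbb E\epsilon_t\le5\sqrt{n/N}$.

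Put $Z_t=\epsilon_0+\dots+\epsilon_t$. If $Z_t\le n^{-2}$, Step 1 and induction give $d(\widehat\mu_t,\mu_t)\le Z_t$. Otherwise $\|\widehat\mu_t-\mu_t\|_1\le2\le2n^2Z_t$. Therefore
$$\mathbb E\|\widehat\mu_t-\mu_t\|_1\le10\,n^2(t+1)\sqrt{n/N}.$$

**Step 3: Values.** Let $v$ be the mean-field state-value function of $\pi'$, so $\|v\|_\infty=O(n^2)$. Set $\gamma=1$ and $t<H$ in the finite-horizon case. Telescoping $v$ along the trajectory of player 1 shows that the $N$-player and mean-field returns differ by
$$\sum_t\gamma^t\,\mathbb E\Big[R(s_t,a_t,\widehat\mu_t)-R(s_t,a_t,\mu_t)+\gamma\big\langle P(\cdot|s_t,a_t,\widehat\mu_t)-P(\cdot|s_t,a_t,\mu_t),v\big\rangle\Big].$$
The maps $P$ and $R$ are $O(n)$-Lipschitz in $\mu$, and $\sum_t\gamma^t(t+1)\le n^2$. The difference is thus $O(n^8/\sqrt N)$ for every $\pi'$, including $\pi'=\pi$. ∎

### A.3 Lower Bound: Full Proof of Theorem 3.3

A *probe* is a pair $(y,f)\in\mathcal D\times\mathbb R^k$. Define
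$$K_{y,f}(t)=\sum_o\Phi_o(y)\,|(T_yf)_o-t|-\sum_iy_i\,|f_i-t|.$$
By (1), this continuous function has compact support. By (1) and the triangle inequality,
$$K_{y,f}(t)\ge0\quad\text{if } t\le\min_if_i\ \text{ or }\ t\ge\max_if_i.\tag{3}$$
Since $\int_{-L}^L|a-t|\,dt=L^2+a^2$ for $|a|\le L$, we also have
$$\int K_{y,f}(t)\,dt=\sum_o\Phi_o(y)(T_yf)_o^2-\sum_iy_if_i^2.\tag{4}$$
Finally, if column $i$ of $D\Phi(y)$ has a negative entry, then
$$K_{y,e_i}(0)=y_i\Big(\sum_o|\partial_i\Phi_o(y)|-1\Big)>0.\tag{5}$$

**Step 1: A positive combination of probes.** We claim that there are finitely many probes $(y^\sigma,f^\sigma)$ with $f^\sigma\in[-1,1]^k$, and weights $c_\sigma>0$, such that
$$\sum_\sigma c_\sigma K_{y^\sigma,f^\sigma}(t)>0\qquad\text{for all }t\in[-1,1].\tag{6}$$
By Lemma A.2 and (4), some probe $(y,f)$ has $I:=\int K_{y,f}>0$.

*Case 1: $T_y\mathbf 1\ne\mathbf 1$.* For $s\neq0$, the function $K_{y,s\mathbf 1}$ is non-negative everywhere by (3), and positive at $t=s$. The rule is not TV non-expansive, so by (5) some $K_0=K_{y',e_i}$ is positive at $0$.

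The set $\{t\in[-1,1]:K_0(t)\le0\}$ is compact and does not contain $0$. It is therefore covered by finitely many open sets $\{K_{y,s\mathbf 1}>0\}$ with $s\in[-1,1]$. Adding large multiples of these functions to $K_0$ gives (6).

*Case 2: $T_y\mathbf 1=\mathbf 1$.* If $T_y$ had no negative entry, Jensen's inequality and (1) would give $I\le0$. Let column $i$ contain one. Adding a constant to a probe at $y$ translates its function $K$. So (3) and (5) show that
$$K_0=K_{y,\mathbf 1-e_i}+K_{y,e_i-\mathbf 1}$$
is positive at $t=\pm1$.

Choose a continuous $w\ge0$ with compact support in $(-1,1)$ such that $K_0+w>0$ on $[-1,1]$. Since $K_{y,s\mathbf 1+\eta f}(t)=\eta K_{y,f}((t-s)/\eta)$, we have
$$\frac1{I\eta^2}\int w(s)\,K_{y,s\mathbf 1+\eta f}(t)\,ds\longrightarrow w(t)$$
uniformly in $t$ as $\eta\downarrow0$. For small $\eta$, all probes involved lie in $[-1,1]^k$. A fine Riemann sum now gives (6).

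**Step 2: Wiring an amplifier.** Add the probes $(y^\sigma,-f^\sigma)$ with the same weights, which preserves (6). Rescale the weights so that $\sum_{\sigma,i}c_\sigma y_i^\sigma=1$.

Let $X$ take the value $f_i^\sigma$ with probability $c_\sigma y_i^\sigma$. Let $Y$ take the value $(T_{y^\sigma}f^\sigma)_o$ with probability $c_\sigma\Phi_o(y^\sigma)$. Both have mean zero, $|X|\le1$, and $\mathbb E|X-t|<\mathbb E|Y-t|$ on $[-1,1]$.

By continuity, some $\lambda>1$ satisfies $\mathbb E|\lambda X-t|\le\mathbb E|Y-t|$ on $[-\lambda,\lambda]$. Outside that interval the left side equals $|t|$, so the inequality holds there too. Lemma A.1 gives a coupling with $\mathbb E[Y\mid X]=\lambda X$.

Draw the underlying indices independently given the values of $X$ and $Y$. This yields a joint law $J$ of an outcome $(\sigma,o)$ and a label $(\sigma',i)$ with
$$\sum_{\sigma,o}J(\sigma,o;\sigma',i)\,(T_{y^\sigma}f^\sigma)_o=\lambda\,c_{\sigma'}y_i^{\sigma'}f_i^{\sigma'}.\tag{7}$$

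Create one site of capacity $c_\sigma$ for each probe, with exits
$$\nu_{\sigma,o}(s_{\sigma',i})=\frac{J(\sigma,o;\sigma',i)}{c_\sigma\Phi_o(y^\sigma)}.$$
Omitted outcomes get arbitrary exits. Call this system the *amplifier*, and write $\Gamma_0$ for its population operator. The marginals of $J$ show that $\bar\mu(s_{\sigma,i})=c_\sigma y_i^\sigma$ is a fixed point. By (7), the vector $z(s_{\sigma,i})=c_\sigma y_i^\sigma f_i^\sigma$ satisfies
$$D\Gamma_0(\bar\mu)z=\lambda z.$$
Its entries sum to zero, and $z\ne0$ by (6).

**Step 3: Exponential separation.** Choose $1<\lambda_1<\lambda_2<\lambda$ such that $D\Gamma_0(\bar\mu)$ has no eigenvalue with modulus in $[\lambda_1,\lambda_2]$. Split the zero-sum vectors into the two corresponding invariant subspaces, writing $u=u_-+u_+$. Choose norms in which $D\Gamma_0(\bar\mu)$ stretches $u_-$ by at most $\lambda_1$ and $u_+$ by at least $\lambda_2$. Put $|u|=\max\{|u_-|,|u_+|\}$.

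Fix a small $\delta>0$ such that the linearization error at $\bar\mu+u$ is at most $\frac{\lambda_2-\lambda_1}2|u|$ when $|u|\le\delta$. In this ball, each step preserves the cone $|u_-|\le|u_+|$ and multiplies $|u|$ by at least $\frac{\lambda_1+\lambda_2}2$ on it. The cone contains $z$.

For small $\xi>0$, let $\mu_t^0=\bar\mu$ and $\mu_t^1=\Gamma_0^t(\bar\mu+\xi z)$. The second orbit first leaves the ball at a time $h=O(\log(1/\xi))$. At that time some state $s^\circ$ has
$$|\mu_h^1(s^\circ)-\bar\mu(s^\circ)|\ge\delta',$$
where $\delta'>0$ does not depend on $\xi$. Up to time $h$, the orbit stays within $O(\delta)$ of $\bar\mu$. For small $\delta$, its densities therefore stay inside $B$ with a constant margin.

**Step 4: Defining the games.** The map $q$ is not constant on $B$, so $\partial_jq_{oi}(y^\circ)\ne0$ for some $y^\circ\in\mathcal D$ and indices $o,i,j$. For a suitable $\Lambda\in\{0,1\}$, the function $G=g_i+\Lambda q_{oi}$ has $\partial_jG(y^\circ)\ne0$. Let $L$ be its Lipschitz constant. Choose constants $\theta,\beta,\zeta>0$, in this order, such that:

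- $|G(y^\circ+te_j)-G(y^\circ)|\ge\beta$ whenever $\theta\delta'\le|t|\le\theta$;
- $L\zeta\le\beta/12$;
- $y^\circ+te_j+t'e_i$ is interior to $B$ whenever $|t|\le\theta$ and $0\le t'\le\zeta$.

Fix $c_0>0$ with $2c_0\theta\le1$ and $c_0(\|y^\circ\|_1+\zeta)\le1/2$. For $b\in\{0,1\}$, game $b$ has horizon $H=h+3$ and the following parts.

- Layers $0,\dots,h-1$ hold copies of the amplifier with halved capacities, each feeding the next. They start with mass $\mu_0^b/2$. Layer $h$ holds free copies of the amplifier's states.
- Layer $h+1$ holds a *detector* site of capacity $c_0$. Its outcome $o$ leads to a final reward $\Lambda$.
- The free copy of $s^\circ$ leads to label $j$ of the detector with probability $2c_0\theta$.
- A chain of free states brings the background mass $c_0(y^\circ-\theta\bar\mu(s^\circ)e_j)$ to the detector.
- Mass $c_0\zeta$ starts in an *observer* state, the only state with a decision. Action "test" leads through free states to label $i$ of the detector. Action "safe" pays an amount $\tau$, chosen below, in layer $h+1$.

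All remaining mass moves through free states with zero reward. If observers test with probability $p$, the density of the detector is
$$y^\circ+\theta\big(\mu_h^b(s^\circ)-\bar\mu(s^\circ)\big)e_j+p\zeta e_i.$$
Testing earns $G$ at this density. Let $v_b$ be this payoff at $p=0$. Then $|v_0-v_1|\ge\beta$, and other values of $p$ change the payoff by at most $\beta/12$.

**Step 5: Exploitability.** In the $N$-player version of game $b$, let $\widehat v_b$ be the expected payoff of player 1 given that it is an observer and tests, while all other observers play safe. This number does not depend on $\tau$. If the other observers test, they add expected density at most $\zeta$ at the detector and affect nothing earlier. The payoff then changes by at most $\beta/12$.

The two games differ only in their initial distributions. Hence
$$|\widehat v_0-\widehat v_1|\le\|G\|_\infty N\xi\|z\|_1\le\beta/3$$
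when $\xi$ is a small constant multiple of $1/N$. With this choice the games have size $O(\log N)$. As in Le Cam's two-point method, some $b$ must satisfy $|\widehat v_b-v_b|\ge\beta/3$.

Take that game and set $\tau=(v_b+\widehat v_b)/2$. In the mean-field game, one action is strictly better for every $p$, so the equilibrium is unique. In the $N$-player game, the other action is better by at least $\beta/12$. Thus $\mathcal E_N(\pi^*)\ge c_0\zeta\beta/12$. ∎

### A.4 Stationary Games: Full Proof of Theorem 3.4

The proof in A.2 applies with $\mu_t=\mu$ for all $t$.

For the lower bound, modify the games of A.3. Let the last layer lead to a fresh draw from the initial distribution. Divide all capacities by $H$, set $\gamma=1-1/H$, and replace the final reward $\Lambda$ by $\Lambda/\gamma$. Every stable distribution gives mass $1/H$ to each layer and has the same densities as before. The mean-field analysis is therefore unchanged.

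In the $N$-player game, players who start in the same layer remain in a common layer and meet nobody else. The group of player 1 has size $1+\operatorname{Bin}(N-1,1/H)$, independently of its starting layer. Each time the group is in layer $0$, its states are fresh independent draws.

Define $\widehat v_b$ for one pass through the layers, averaging over the group size. Both estimates in Step 5 remain valid. A decision affects only the current pass, so the deviation gains at least $c_0\zeta\beta/12$ in every full pass, before discounting. The first such gain is discounted by a factor of at least $\gamma^{2H}\ge1/16$. ∎

## B Proofs of the Complexity Results

### B.1 Gadgets

A *gadget* is a layered piece of an $\mathcal I$-game without decisions, together with a positive probability vector $p$ on its first layer, whose states we call *entries*. Let $W(z)$ be the vector of expected total rewards from the entries when they carry mass $p+z$. We require that all densities are interior to $B$ at $z=0$, and that $W$ is differentiable there. For zero-sum vectors $u,u'$, put
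$$\omega(u,u')=\langle u,DW(0)u'\rangle.$$

Multiplying all masses and capacities by a common factor leaves the rewards unchanged. When constructing gadgets we may thus use unnormalized masses. We may also use vectors with non-zero sum, since an extra entry with zero reward can absorb the sum.

The *one-site gadget* is a site of capacity one, fed with $y\in\mathcal D$, whose outcome $o$ leads to a final reward $\Lambda$. Its form $\omega$ has matrix $Dg(y)+\Lambda Dq_o(y)$, where $q_o=(q_{oi})_i$.

**Lemma B.1.** If the rule is not monotone, some gadget has $\omega(u,u)>0$ for some $u$. If the rule is not potential, some gadget has a non-symmetric $\omega$. Three layers suffice.

*Proof. Case 1: $q=D\Phi$ on $\mathcal D$.* The identity then holds throughout the interior of $B$. If the rule is not potential, $g$ is not a gradient. So $Dg(y)$ is non-symmetric for some $y\in\mathcal D$, and we take $\Lambda=0$.

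Suppose the rule is not monotone. If $q$ is constant on $B$, then $\langle u,Dg(y)u\rangle>0$ for some $y$ and $u$. Otherwise some $Dq_o(y)$ is non-zero. This matrix is the Hessian of $\Phi_o$ and hence symmetric, so $\langle u,Dq_o(y)u\rangle\neq0$ for some $u$. A large $\Lambda$ of the right sign makes $\omega(u,u)$ positive.

*Case 2: $q\neq D\Phi$ at some $y\in\mathcal D$.* Choose $o,i$ with
$$\chi:=\partial_i\Phi_o(y)-q_{oi}(y)=\sum_jy_j\,\partial_iq_{oj}(y)\ne0,$$
and choose $j$ with $\partial_iq_{oj}(y)\ne0$.

Place two sites of capacity one in consecutive layers. The first is fed with $y$. Its outcome $o$ leads to label $i$ of the second site with a small fixed probability $\theta$, and all its other output earns nothing further. The second site also receives mass $y-\theta\Phi_o(y)e_i>0$ through $k$ free *direct entries*, so its density is $y$ as well.

Outcome $o$ of the second site leads to a final reward $\Lambda$. Let $Z$ be the vector of values of the labels of the second site. Choose the base reward of its label $i$ so that $Z_i=0$ at the unperturbed masses.

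Let $u$ put mass $1$ on label $i$ of the first site and mass $-\theta q_{oi}(y)$ on direct entry $i$. Let $u'$ put mass $1$ on direct entry $j$. If the first site has density $\tilde y$, then
$$\langle u,W\rangle=g_i(\tilde y)+\theta\big(q_{oi}(\tilde y)-q_{oi}(y)\big)Z_i,\qquad\langle u',W\rangle=Z_j.$$
Both factors of the product vanish at the unperturbed masses, so its derivative is zero. To first order, the perturbation $u$ changes the density of the second site by $\theta\chi e_i$. Hence
$$\omega(u,u)=\partial_ig_i(y),\qquad\omega(u,u')=0,$$
$$\omega(u',u)=\theta\chi\big(\partial_ig_j(y)+\Lambda\,\partial_iq_{oj}(y)\big),\qquad\omega(u',u')=O(\Lambda).$$
For large $\Lambda$, the form is non-symmetric and $\omega(u',u)^2>4\,\omega(u,u)\,\omega(u',u')$. Its quadratic form is then indefinite, so it takes a positive value. ∎

**Rational data.** In B.2 and B.4, the construction uses finitely many real constants that do not depend on the instance. The payoffs depend on them continuously, uniformly over instances. Once all parameters are fixed, we replace these constants by close rationals, keeping the constraints on sums. The change is absorbed in the error terms.

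### B.2 Stat-MFG: Full Proof of Theorem 4.2

For part 1, compute a policy that is optimal from every state of the MDP given by the constant values of $q$ and $g$. By Brouwer's theorem it has a stable distribution, whose densities lie in $B$. On that region stability is a linear condition, so linear programming finds such a distribution. It suffices to work with polynomially many bits and a corresponding tolerance.

For part 2, some one-site gadget has $\omega\ne0$. Choose $u,u'$ with $\omega(u',u)=1$. Divide its final rewards by $\gamma$, so that $W$ is the discounted reward over its two layers. Take $(M,b)$ from Theorem 4.1(1). Constants may now depend on $\gamma$.

**Step 1: Construction.** There are start states $1,\dots,m$, with actions $a=\pm1$. Each ordered pair $(i,j)$ with $M_{ij}\neq0$ gets a copy of the gadget, and each entry gets a *waiting* state that leads to it. All final states lead to a uniformly random start state.

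Copy $(i,j)$ has two *slots*, one for $i$ and one for $j$. Each start state thus has at most $d=6$ slots. A slot carries zero-sum vectors $u^{\rm dir}$ and $u^{\rm wait}$. For each of its slots, an agent playing $a$ does the following, where $\delta>0$ is a small constant.

- With probability $1/(2d)$, it enters the copy directly, with entry law $p+\delta a\,u^{\rm dir}$.
- With probability $1/(2d)$, it enters after waiting one step, with entry law $p+\delta a\,u^{\rm wait}$.

Unused probability goes to two layers of free states with zero reward, again with waiting half of the time.

Since $\gamma\ne1$, we can choose the vectors of copy $(i,j)$ so that
$$\big(u^{\rm dir}+u^{\rm wait},\ u^{\rm dir}+\gamma u^{\rm wait}\big)=\begin{cases}(0,\ u')&\text{in the slot of }i,\\(M_{ij}u,\ 0)&\text{in the slot of }j.\end{cases}$$

**Step 2: Stable distributions.** Let $x_i$ be the mean action at $i$. In a stable distribution, the start, waiting, entry and final states have total masses $2/7$, $1/7$, $2/7$ and $2/7$. Each start state has mass $2/(7m)$. The entries of copy $(i,j)$ carry
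$$\frac4{7md}\Big(p+\frac\delta4M_{ij}x_ju\Big).$$
Accordingly, we scale the capacities by $4/(7md)$.

**Step 3: Incentives.** The value collected after the restart is the same for all entries, and the slot vectors sum to zero. So the part of $Q^\pi(i,a)$ that depends on $a$ is
$$r(i,a)+\frac{\gamma\delta a}{2d}\sum_{j:M_{ij}\neq0}\Big\langle u',W\Big(\frac\delta4M_{ij}x_ju\Big)\Big\rangle.$$
Put $\kappa=\gamma\delta^2/(8d)$. Choose $r(i,a)$ to cancel the terms $\langle u',W(0)\rangle$ and to add $\kappa b_ia$. The expression becomes $\kappa a(F_i(x)+\mathrm{err}_i)$, where $|\mathrm{err}_i|\le\varepsilon_0/8$ for small $\delta$. For small $\delta$ the entry laws are also valid and the densities lie inside $B$ with a constant margin. The game has size $O(m)$.

**Step 4: Error analysis.** Let $(\mu,\pi)$ be an $\varepsilon'$-equilibrium. The four total masses satisfy the balance equations of a fixed irreducible chain up to $\varepsilon'$. Transitions into start, waiting and entry states do not depend on the population. On these states, $\mu$ is therefore within $O(\varepsilon')$ in $\ell_1$ of the distribution in Step 2.

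Since $W$ is Lipschitz, all but $O(m\varepsilon')$ indices $i$ have $\mu(i)\ge1/(7m)$ and $|\mathrm{err}_i|\le\varepsilon_0/4$. If such an index has $\operatorname{gap}_i(x)>\varepsilon_0$, then changing the first action at $i$ gains at least $\kappa\varepsilon_0/2$. This contributes at least $\kappa\varepsilon_0/(14m)$ to the exploitability.

Hence at most $O(m\varepsilon')$ indices have $\operatorname{gap}_i(x)>\varepsilon_0$. Let $\varepsilon$ be a small constant. For $\varepsilon'=\varepsilon/|\mathcal S|$ there are no such indices, and for $\varepsilon'=\varepsilon$ they form an arbitrarily small fraction. ∎

### B.3 Algorithms for FH-MFG: Full Proof of Theorem 4.3

For a policy $\pi$ and a state $s$ in layer $h$, let $x(s,a)=\mu_h(s)\pi(a|s)$. This is the occupancy measure of $\pi$. Let $R(x)$ be the corresponding reward vector.

**Monotone rules.** Transitions are constant along all flows. So the occupancy measures form an explicit polytope $\mathcal X$, and $\mathcal E(\pi)=\max_{x'\in\mathcal X}\langle R(x),x'-x\rangle$. Moreover,
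$$\langle R(x)-R(x'),x-x'\rangle=\sum_\sigma c_\sigma\langle g(y_\sigma)-g(y'_\sigma),y_\sigma-y_\sigma'\rangle\le0.$$

For a bounded monotone operator, the ellipsoid method with accuracy certificates [20] finds $\bar x$ with $\langle R(x),x-\bar x\rangle\le\eta$ for all $x\in\mathcal X$. Its running time is polynomial in the input and $\log(1/\eta)$. Applying this inequality at $\bar x+t(x-\bar x)$ gives
$$\langle R(\bar x),x-\bar x\rangle\le\eta/t+t\cdot\mathrm{poly}(n).$$
Take $t=\sqrt\eta$ and $\eta=\varepsilon^2/\mathrm{poly}(n)$. Rounding the values of $q$ and $g$ adds a proportional error, so polynomially many bits suffice.

**Potential rules.** Define
$$\Psi(\pi)=\langle r,x\rangle+\sum_\sigma c_\sigma U(y_\sigma).$$
Its values lie in an interval of length $\mathrm{poly}(n)$. We increase it by a version of conservative policy iteration [17].

**Step 1: The update.** Let $v$ and $A$ be the value and advantage functions of $\pi$ against its own flow $\boldsymbol\mu$, and let $\pi'$ be a best response. Consider a population in which a fraction $\alpha$ follows $\pi'$ and the rest follow $\pi$.

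A forward recursion gives its flow $\tilde{\boldsymbol\mu}$ and occupancy measure $\tilde x$. The policy $\tilde\pi(a|s)\propto\tilde x(s,a)$ induces the same flow. The rule is TV non-expansive, and $\|\tilde\mu_{h+1}-\Gamma(\tilde\mu_h,\pi)\|_1\le2\alpha$. Hence $\|\tilde\mu_h-\mu_h\|_1\le2H\alpha$.

**Step 2: Change of the potential.** Telescoping $v$ gives the identity
$$\langle A,\tilde x\rangle=\langle R(x),\tilde x-x\rangle+\sum_{\sigma,o}c_\sigma\big[q(y_\sigma)\tilde y_\sigma-\Phi(\tilde y_\sigma)\big]_o\langle\nu_{\sigma,o},v\rangle,$$
where continuation values after the last layer are zero. Since $q=D\Phi$, we have
$$q(y)\tilde y=\Phi(y)+D\Phi(y)(\tilde y-y).$$
Each bracket is therefore $O(\|\tilde y_\sigma-y_\sigma\|_1^2)$. Since $g=\nabla U$, the first term equals $\Psi(\tilde\pi)-\Psi(\pi)$ up to errors of the same order. Thus
$$|\Psi(\tilde\pi)-\Psi(\pi)-\langle A,\tilde x\rangle|\le\mathrm{poly}(n)\,\alpha^2.$$

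**Step 3: Progress.** Agents following $\pi$ contribute zero to $\langle A,\tilde x\rangle$. The others contribute $\alpha$ times the expected total advantage of $\pi'$ under the transitions of $\tilde{\boldsymbol\mu}$. Under the transitions of $\boldsymbol\mu$ that expectation equals $\mathcal E(\pi)$, and the two differ by at most $\mathrm{poly}(n)\,\alpha$. So, for some $C=\mathrm{poly}(n)\ge1$,
$$\Psi(\tilde\pi)\ge\Psi(\pi)+\alpha\,\mathcal E(\pi)-C\alpha^2.$$

Assume $\varepsilon\le1$ and take $\alpha=\varepsilon/(4C)$. While $\mathcal E(\pi)\ge\varepsilon/2$, each update gains at least $\varepsilon^2/(16C)$. The process stops after $\mathrm{poly}(n)/\varepsilon^2$ updates.

Each update starts from a rational policy and uses polynomially many bits. Errors in the occupancy measure do not grow from layer to layer, and $\Psi$ is $\mathrm{poly}(n)$-Lipschitz in it. Rounding therefore costs less than half of the gain. ∎

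### B.4 PPAD-Hardness of FH-MFG: Full Proof of Theorem 4.4

Take $(M,b)$ from Theorem 4.1(1). Lemma B.1 gives two gadgets and vectors which, after scaling, satisfy
$$\omega_1(u,u')-\omega_1(u',u)=1,\qquad\omega_2(u'',u'')=1.$$

**Step 1: Realizing the matrix.** Each copy of a gadget has two slots. A slot is a pair $(i,w)$ of an index and a zero-sum vector. Define a matrix $C$ by adding $\omega(w,w')$ to $C_{ij}$ for every ordered pair of slots $(i,w),(j,w')$ of the same copy, including a slot paired with itself.

For each edge $\{i,j\}$, put $t=M_{ij}-M_{ji}$ and
$$s=M_{ij}-t\,\omega_1(u,u')=M_{ji}-t\,\omega_1(u',u).$$
Use a copy of the first gadget with slots $(i,tu),(j,u')$, and a copy of the second with slots $(i,su''),(j,u'')$. Then $C$ agrees with $M$ off the diagonal.

For each $i$, add a copy of the second gadget with both slots equal to $(i,t_0u'')$, where $t_0$ is a large constant. We obtain
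$$C=M+\operatorname{diag}(L_1,\dots,L_m),\qquad L_i\ge0.$$
Each index has at most $d=8$ slots. Let $L\ge1$ be a constant that bounds all $L_i$ and all $|F_i|$, and put $\eta=\varepsilon_0^2/(80L^2)$.

**Step 2: Defining the game.** Agents start uniformly on $1,\dots,m$ and choose $a$ from a grid in $[-1,1]$ of spacing at most $\eta$. For each slot $(i,w)$, an agent at $i$ enters that copy with probability $1/d$, with entry law $p+\delta a w$. Unused probability leads to states with zero reward. The horizon is four.

Let $x_i$ be the mean action at $i$. A copy with slots $(i,w),(j,w')$ receives the mass
$$\frac2{md}\Big(p+\frac\delta2(x_iw+x_jw')\Big),$$
so we scale its capacities by $2/(md)$. For small $\delta$, the entry laws are valid and all densities lie inside $B$ with a constant margin. The game has size $O(m)$.

Put $\kappa=\delta^2/(2d)$. Up to a term that does not depend on $a$, the continuation value at $i$ is
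$$\frac{\delta a}d\sum_{\text{slots }(i,w)}\langle w,W(0)\rangle+\kappa a\big((Cx)_i+\mathrm{err}_i\big).$$
By differentiability, $|\mathrm{err}_i|<\eta$ for all $x$ once $\delta$ is a small enough constant. Choose $r(i,a)$ to cancel the first term and to add $\kappa(b_ia-L_ia^2/2)$. The payoff of action $a$ is then a constant plus
$$\kappa\Big[a\big(F_i(x)+L_ix_i+\mathrm{err}_i\big)-\frac{L_i}2a^2\Big].\tag{8}$$

**Step 3: Error analysis.** Let $\rho_i\ge0$ be the regret at $i$, so that $\mathcal E(\pi)=\frac1m\sum_i\rho_i$. The mean of $a^2$ under $\pi$ is at least $x_i^2$. By (8), every grid point $a$ therefore satisfies
$$\rho_i\ge\kappa\Big[(a-x_i)F_i(x)-\frac L2(a-x_i)^2-2\eta\Big].$$

Let $a^*$ attain $\operatorname{gap}_i(x)$, and put $t=\operatorname{gap}_i(x)/(4L)\le1$. Apply the inequality at the grid point nearest to $x_i+t(a^*-x_i)$. Rounding loses at most $3L\eta$, so
$$\rho_i\ge\kappa\Big[\frac{\operatorname{gap}_i(x)^2}{8L}-5L\eta\Big].$$
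If $\operatorname{gap}_i(x)>\varepsilon_0$, this is at least $\kappa\varepsilon_0^2/(16L)$. Consequently,
$$\#\{i:\operatorname{gap}_i(x)>\varepsilon_0\}\le\frac{16L}{\kappa\varepsilon_0^2}\,m\,\mathcal E(\pi).\tag{9}$$
The first factor on the right is a constant and $|\mathcal S|\ge m$, so both claims follow. ∎

### B.5 CLS-Hardness of FH-MFG: Full Proof of Theorem 4.5

Take $(M,b,\varepsilon_0)$ from Theorem 4.1(2) and repeat B.4, treating every pair of indices as an edge. Since $M$ is symmetric, only the second gadget is needed, and Lemma B.1 provides it. The numbers $d$ and $L$ are now polynomial in $m$.

**Step 1: Precision.** By continuity of derivatives, the gadget can be chosen with rational data. The map $W$ is $C^2$ near $0$, so $|\mathrm{err}_i|\le\mathrm{poly}(m)\,\delta$. It suffices to take $\delta=\eta/\mathrm{poly}(m)$, which has polynomial bit length. The constants $W(0)$ and $\omega_2$, and hence the scaling of $u''$, can be computed to polynomially many bits, using finite differences for $\omega_2$.

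**Step 2: A succinct action grid.** The grid now has exponentially many points. We replace it by a short sequence of binary choices, using a parabola recursion of the kind found in [14].

For each index $i$, create free states $E_t,O_t$ for $t=0,\dots,T$, visited in decreasing order of $t$.

- At $E_0$ and $O_0$, the agent incurs *cost* $1$ and enters the gadgets as if it had played $a=-1$ and $a=1$, respectively. The part of $r(i,a)$ that is linear in $a$ is paid here.
- At $E_{t+1}$, the agent chooses between $E_t$ and $O_t$ at no cost.
- At $O_{t+1}$, it incurs cost $-4^{-t}$ and moves to $E_t$ or $O_t$ by a fair coin.

The agent starts at $E_T$, and each unit of cost gives reward $-\kappa L_i/2$.

Consider the grid $\{-1+2^{1-t}j:0\le j\le2^t\}$. We claim that every deterministic, possibly history-dependent, strategy from $E_t$ has a mean action $\bar a$ in this grid with $j$ even, and from $O_t$ with $j$ odd. We also claim that its expected cost is at least $\bar a^2$, and that each such grid point is attained with cost exactly $\bar a^2$.

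This is clear for $t=0$, and the inductive step for $E_{t+1}$ is immediate. For $O_{t+1}$, let $a',a''$ be the means in the two branches. They have opposite parity, so their midpoint is an odd point of the next grid, and $|a'-a''|\ge2^{1-t}$. The identity
$$\frac{a'^2+a''^2}2=\Big(\frac{a'+a''}2\Big)^2+\frac{(a'-a'')^2}4$$
gives the cost bound, with equality for adjacent $a',a''$. This proves the claim.

**Step 3: Conclusion.** Take $T=O(\log(1/\eta))$. Every policy is a mixture of deterministic strategies, so its expected cost at $i$ is at least $x_i^2$. A best response does at least as well as any grid point $a$ with cost $a^2$. These are the only properties of the action grid used to derive (9). An equilibrium with exploitability below $\kappa\varepsilon_0^2/(16Lm)$ therefore solves the instance, and this threshold has polynomial bit length. ∎
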